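\documentclass{article}
\usepackage{amsthm,fullpage,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\SQ}{\mathrm{SQ}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\walk}[1]{\langle #1\rangle}
\renewcommand{\a}{\mathtt{a}}
\renewcommand{\b}{\mathtt{b}}

\title{The Exact Second-Order Constant for Distinct Squares\\ via Long Runs with Short Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many distinct squares can a string of length $n$ contain?
Fraenkel and Simpson (1998) gave strings with $n-\Oh(\sqrt n)$ squares, and Brlek and Li proved that there are always fewer than $n$.
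The best published upper bounds save only about $\log_2 n$, while Brlek and Li conjectured a saving of at least about $\sqrt n$.
We determine the second-order term together with its constant: the maximum is
$n-(\sqrt{19/6}+o(1))\sqrt n$, over binary and over arbitrary alphabets alike.
In particular, the conjecture holds for all large $n$, and neither the conjectured bound nor the construction of Fraenkel and Simpson is optimal.
The proof rests on a structure theorem: in a nearly extremal string, the half of almost every square consists of one or two long runs with a short period.
\end{abstract}

\section{Introduction}
A \emph{square} is a non-empty string of the form $xx$.
The number of runs and the number of distinct squares are the two classical measures of how many repetitions a string has.
For runs, Lyndon words led to the upper bound $n$~\cite{runs}.
They also led to an almost linear-time algorithm over general ordered alphabets, which counts square occurrences as a by-product~\cite{source}, and later to a linear-time one~\cite{EF}.

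Let $\SQ(n)$ be the maximum number of distinct squares in a string of length $n$.
Fraenkel and Simpson~\cite{FS} proved that $\SQ(n)<2n$ and conjectured that $\SQ(n)<n$.
After several improvements, among them \cite{Ilie,DFT}, the conjecture was proved by Brlek and Li~\cite{BL}, who mapped squares to independent cycles in Rauzy graphs.
Their method has since been applied to higher powers~\cite{LPR} and to circular strings~\cite{Hamai}.

The difference $n-\SQ(n)$ has remained poorly understood.
The strings of Fraenkel and Simpson lose about $2.04\sqrt n$ squares, and a simpler family~\cite{JMS,LPR} loses about $2.12\sqrt n$.
In the other direction, Brlek and Li~\cite{BL2} showed a loss of $\Omega(\log n)$.
Tomita, Guo, and I~\cite{TGI} made this $\sigma+\log_2 n-\Oh(\log(\sigma+\log n))$ for strings with $\sigma$ letters.
On the basis of computations, Brlek and Li~\cite{BL2} conjectured that
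\begin{equation}\label{eq:conj}
\SQ(n)\le\left\lceil n+1-\sqrt n-\log_2\sqrt n\right\rceil .
\end{equation}

\paragraph{\bf Our Results}
We find the asymptotic value of the difference.

\begin{theorem}\label{thm:main}
$\SQ(n)=n-\big(\sqrt{19/6}+o(1)\big)\sqrt n$.
Moreover, for every $n$ there is a binary string of length $n$ with at least $n-\sqrt{19n/6}-\Oh(1)$ distinct squares.
\end{theorem}

Since $\sqrt{19/6}=1.779\ldots$, inequality \eqref{eq:conj} follows for all sufficiently large $n$.
Our argument is asymptotic and gives no explicit threshold, so it does not settle \eqref{eq:conj} for small $n$.

We start from the cycle-space method of~\cite{BL} and follow~\cite{TGI} in identifying a cycle by its smallest edge.
Two other ideas are borrowed: choosing the order of the alphabet according to a mismatch~\cite{runs}, and the fact that two long matches with similar shifts force a short period, which drives the data structure of~\cite{source}.
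The new ingredients are a classification of almost all squares in a nearly extremal string and an exact account of what each of them costs.

Section~\ref{sec:overview} outlines the upper bound.
The classification is proved in Sections~\ref{sec:shape} and~\ref{sec:elim}, and the costs are added up in Section~\ref{sec:def}.
Section~\ref{sec:constr} gives the construction.
The appendix illustrates the definitions.

\section{Preliminaries}
\paragraph{\bf Strings}
We write $w[i,j]$ for the factor $w[i]\cdots w[j]$.
A \emph{border} is a non-empty proper prefix that is also a suffix.
By the periodicity lemma~\cite{FW}, a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
By $y^\infty$ we denote the two-sided infinite repetition of $y$, with $y^\infty[1,|y|]=y$.
Its factors are the \emph{windows} of $y$.

A \emph{Lyndon word} is a string smaller than all its other cyclic shifts.
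It has no border.
If a prefix of a Lyndon word has shortest period $p$, then its first $p$ letters form a Lyndon word.
Every square is a cyclic shift of an even power of a unique Lyndon word, its \emph{root}.

\paragraph{\bf Rauzy Graphs and Classes}
Fix a string $w$ of length $n$.
Its \emph{deficiency} $D$ is $n$ minus the number of its distinct squares.
For $1\le m\le n$, the Rauzy graph at \emph{level} $m$ has the factors of length $m-1$ as vertices and the factors of length $m$ as edges, each leading from its prefix to its suffix.
Let $Z_m$ be its real cycle space.
The graph is connected, so the dimensions telescope to $\sum_m\dim Z_m=n$.

For a Lyndon word $y$, let $h(y)$ be the largest $m$ such that all windows of $y$ of length $m$ occur in $w$.
For $m\le h(y)$ these windows form a closed walk $\walk{y}_m\in Z_m$ of length $|y|$.
Its smallest edge is the \emph{leading edge} $y^\infty[1,m]$.
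We call $y$ a \emph{class} if $h(y)\ge|y|$, and we say that it is \emph{alive} at the levels $|y|\le m\le h(y)$.
An alive class is the shortest string period of its leading edge.
Hence the classes alive at level $m$ have distinct leading edges, and their walks are linearly independent.
Let $\delta_m$ be $\dim Z_m$ minus their number.

Let $K$ be the number of classes, $s(y)$ the number of distinct squares with root $y$, and $e(y)=h(y)-|y|-s(y)$.
The next lemma is essentially from~\cite{BL,TGI}.

\begin{lemma}\label{lem:basic}
The root of every square of $w$ is a class.
Every class $y$ satisfies $e(y)\ge0$, $e(y)\ge\frac12(h(y)-2|y|)$, and $e(y)\ge\min(h(y)-2|y|,|y|)$.
At most $e(y)$ of its squares are longer than $2|y|$.
Finally, $D=K+\sum_y e(y)+\sum_m\delta_m$.
\end{lemma}
\begin{proof}
Let $\ell=|y|$.
The inequalities are clear if $s(y)=0$.
Otherwise, suppose that there are $t$ longest squares with root $y$, each of length $2j\ell$, so that $s(y)=(j-1)\ell+t$.
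Every position of $y^\infty$ is at most $\ell-t$ letters after the start of one of them.
Thus $h(y)\ge(2j-1)\ell+t$, that is, $e(y)\ge(j-1)\ell$.
Together with $s(y)\le j\ell$, this gives the claims about $y$.
A class is alive at $s(y)+e(y)+1$ levels, and summing over classes gives the identity.
\end{proof}

A \emph{pivot} is the smallest edge in the support of a non-zero element of $Z_m$.
By Gaussian elimination, there are $\dim Z_m$ pivots at level $m$.
Exactly $\delta_m$ of them are \emph{stray}, that is, not leading edges of alive classes.
The \emph{weight} $\omega(y)$ of a Lyndon word is the number of stray pivots $y^\infty[1,m]$ with $m\ge|y|$, plus $e(y)$ if $y$ is a class.
The weights add up to at most $D$.

\begin{observation}\label{obs:weight}
If $h(y)\ge m$, or if $y^\infty[1,m]$ is a prefix of a class, then $\omega(y)\ge\frac12(m-2|y|)$.
\end{observation}
\begin{proof}
The first case is Lemma~\ref{lem:basic}.
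In the second, $y^\infty[1,i]$ is a pivot for $|y|\le i\le m$, and it is stray if $i>h(y)$.
\end{proof}

We identify an edge with the linear functional that returns its coefficient.

\begin{fact}\label{fct:rank}
Let $\PP$ be a set of classes alive at level $m$.
If functionals $\varphi_1,\dots,\varphi_k$ vanish on their walks and the matrix $(\varphi_i(z_j))$ is non-singular for some $z_1,\dots,z_k\in Z_m$, then $\dim Z_m\ge|\PP|+k$.
\end{fact}

\paragraph{\bf Asymptotic Conventions}
We consider a sequence of strings with $n\to\infty$ and pass to subsequences freely.
Let $N$ be the maximum of $D$ and the length of the longest class.
By Lemma~\ref{lem:basic}, $K\le N$ and $n=\Oh(N^2)$.
A quantity is \emph{small} if it is $o(N)$ and \emph{large} if it is $\Omega(N)$.
We write $a\lesssim b$ for $a\le b+o(N)$, and $a\approx b$ for $|a-b|=o(N)$.

A family of classes is \emph{big} if it has $\Omega(N)$ members.
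All estimates are uniform over the family considered.
For any non-negative parameter, a big family has a big subfamily on which the parameter is small, or one on which it is large.
Indeed, either for some fixed $\eps>0$ half of the members have parameter at least $\eps N$ infinitely often, or a diagonal argument applies.
We use this dichotomy without further mention.

A Lyndon word is \emph{heavy} if its weight is large.
For each fixed threshold $\eps N$ there are only $\Oh(1)$ heavy words.
A class $r$ is \emph{useful} if $s(r)$ is large.
The letter $f$ denotes a small bound on all the small quantities currently in use.

\paragraph{\bf Gaps and Links}
A \emph{gap} is a maximal factor with a small period and a large length.
The Lyndon shift of its shortest string period is its \emph{base}.
Its \emph{frame} is the gap extended by $f$ letters on each side.
A gap $G$ is \emph{linked} to a gap $H$ if $H$ starts within a small distance of the end of $G$.
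Their \emph{link} is the two-sided infinite string, up to shift, obtained by continuing $G$ periodically to the left and $H$ to the right.

Suppose that both sides of a link $\tau$ have the same base $x$, of length $\ell$.
Let $\mathit{ov}$ be the length of the overlap of the two gaps, taken negative if there are letters between them.
Any $\ell-1$ consecutive letters determine a position of $x^\infty$ modulo $\ell$, so $\mathit{ov}\le\ell-2$.
A gap with the link $\tau$ on both sides is determined by the distance $\gamma$ from its start to the start of the next gap, and its length is $\gamma+\mathit{ov}$.
We call $B=(\tau,\gamma)$ a \emph{block} of \emph{size} $\gamma$.
The possible sizes for a given $\tau$ form a residue class modulo $\ell$.
Let $y_B$ be the Lyndon word of length $\gamma$ for which $y_B^\infty$ repeats this block.

A class $r$ is a \emph{$k$-gap class} if $r^\infty$ has $k$ gaps per period, each linked to the next.
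A \emph{single} is a one-gap class; it has the form $y_B$.
A \emph{double} is a two-gap class whose two links are equal and whose two blocks have sizes $\gamma\approx\gamma'$.
Necessarily $\gamma\ne\gamma'$.
Singles and doubles are called \emph{normal}.

\begin{observation}\label{obs:per}
Let a string $S$ start between $1$ and $f$ letters before a gap $G$, pass through consecutive linked gaps, and end inside the last of them.
Every period of $S$ that is at most $|S|-10f$ is the distance from the start of $G$ to the start of a later gap.
\end{observation}
\begin{proof}
The letter before $G$ and the first $8f$ letters of $G$ reappear one period later.
The copy overlaps some gap in $2f$ letters, so by the periodicity lemma it is the beginning of that gap.
\end{proof}

\section{High-Level Description of the Proof}\label{sec:overview}
The upper bound in Theorem~\ref{thm:main} says that $n\le(\frac6{19}+o(1))D^2$.
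Its first half is the following structure theorem.

\begin{theorem}\label{thm:structure}
We have $N=\Theta(D)$, and every big family of useful classes has a big subfamily of normal classes.
\end{theorem}

The reason is that, at almost every level $m<|r|$, the walk of a class $r$ must be nearly spanned by shorter classes.
In Section~\ref{sec:shape} we deduce from this that a typical class is the union of two periodic fragments whose overlap is as long as the periodicity lemma allows.
In Section~\ref{sec:elim} we show that the remaining irregular shapes would create too many cycles.

The second half, in Section~\ref{sec:def}, counts the costs.
Consider a base of length $1$ and a single link, with blocks of size up to $L$.
The base contributes $L/2$ to the deficiency.
Each size up to $L$ contributes $1$, whether or not its single is a class.
Each double contributes another $1$, and there is at most one double per size.
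A single of size $\gamma$ has about $\gamma$ squares and a double about $2\gamma$.
If the sizes between $\theta L$ and $L$ carry doubles, then
\[
D\approx(\tfrac52-\theta)L\qquad\text{and}\qquad n\sim(\tfrac32-\theta^2)L^2 .
\]
The ratio $D^2/n$ is minimized at $\theta=\frac35$, where it equals $\frac{19}6$.
A longer base has fewer sizes to pay for, but we show that its doubles cost enough to make it worse.

\section{The Shape of a Class}\label{sec:shape}
\subsection{Left Contexts}
We first show that agreement to the right of the leading edge usually forces agreement to the left.
Fix $1\le\pi\le m$.
A class $r$ is \emph{eligible} if $|r|>m$ and $P_r=r[1,\pi]$ occurs only once in $r$.
Write $E(y)=y^\infty[\pi-m+1,\pi]$.

\begin{lemma}\label{lem:left}
There is a set $\EE$ of at most $3\delta_m$ strings with the following property.
For every eligible $r$ with $E(r)\notin\EE$, some class $u$ alive at level $m$ satisfies
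\begin{equation}\label{eq:tie}
u^\infty[\pi-m+1,m]=r^\infty[\pi-m+1,m].
\end{equation}
\end{lemma}
\begin{proof}
Let the \emph{parent} $u_r$ of an eligible $r$ be the alive class with leading edge $r[1,m]$, if there is one.
The remaining leading edges are stray.
For each of them, choose one eligible class as the parent of all that share it.

As $r$ has no border, $P_r$ occurs once per period in $r^\infty$.
The same holds in $u_r^\infty$ when $u_r$ is alive.
Indeed, an occurrence starting at a position $1<i\le|u_r|$ would either end by position $m$, and hence occur in $r$, or give a border of $u_r$.
Put $z_r=\walk r_m-\walk{u_r}_m$.
The leading edges cancel, so every edge of $z_r$ has a length-$\pi$ prefix greater than $P_r$.
The part of $z_r$ on edges ending with $P_r$ is $E(r)-E(u_r)$.

Join $E(r)$ to $E(u_r)$ for every eligible $r$, and take a spanning forest of this graph.
We claim that the vectors $z_r$ of the forest edges are independent modulo the alive classes.
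Suppose that a non-trivial combination $z$ of them is a combination of alive classes, and let $P$ be the smallest $P_r$ involved.
All edges of $z$ have prefixes greater than $P$.
The smallest leading edge among the alive classes involved does not cancel, so it also has a prefix greater than $P$.
Hence $P$ is not a window of any of these classes, and $z$ vanishes on the edges ending with $P$.
Only the vectors $z_r$ with $P_r=P$ contribute to those edges, and their contributions are independent because they come from a forest.
This is a contradiction.

The forest therefore has at most $\delta_m$ edges.
Let $\EE$ consist of their endpoints and of the strings $E(u)$ for the at most $\delta_m$ parents that are not alive.
\end{proof}

\subsection{Tied Classes}
Let $\rho(r)$ be the length of the longest prefix of $r$ that has a second occurrence in $r$.
A class $r$ of large length is \emph{tied} if $\rho(r)\approx|r|$, or if \eqref{eq:tie} holds for an alive class $u$ with $|r|>m\approx|r|$ and $\rho(r)<\pi\approx\rho(r)$.

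A \emph{pencil} is a family of classes for which there are a string $T$ and a small string $z$ such that:
\begin{itemize}
\item each member is a cyclic shift of $TP$, where $P$ is a prefix of $zzz\cdots$ that coincides with a gap up to a small number of letters;
\item these gaps have pairwise distinct frames.
\end{itemize}
The members of a pencil have distinct lengths.

\begin{lemma}\label{lem:shape}
If there is a tied class, then there is a heavy word.
Every big family of tied classes has a big subfamily that is a pencil, or consists of singles, or consists of two-gap classes.
\end{lemma}
\begin{proof}
Let $q=|r|$ and $\rho=\rho(r)$.
Let $x$ be the shortest non-empty prefix of $r$ that is followed by $r[1,\rho]$.
Then $X=r[1,|x|+\rho]$ has shortest period $|x|$, so $x$ is a Lyndon word.
If $\rho\approx q$, then $r$ is a single.

Otherwise, take $u$ from \eqref{eq:tie} and put $p=|u|$ and $b=q-p$.
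The prefix $r[1,m-p]$ reappears at position $p+1$, so $\rho\ge m-p\approx b$.
For $p+\pi-m<i\le m$ we have
\[
r^\infty[i]=u^\infty[i]=u^\infty[i-p]=r^\infty[i-p]=r^\infty[i+b].
\]
Thus $V=r^\infty[p+\pi-m+1,m+b]$ has period $b$.
It covers the last $b$ letters of $r$ and the next $m-p$ letters of $r^\infty$.

Let $v$ be the Lyndon word with $|v|$ dividing $b$ of which $V$ is a window.
We have $v\ne x$, since otherwise $r$ would end with a prefix of $x$ and have a border.
The overlap of $X$ and $V$ has length $\approx|x|+b$, so the periodicity lemma gives $|v|\approx b$.
Up to small errors,
\[
X\text{ occupies }[0,\rho+|x|],\qquad V\text{ occupies }[\rho-|v|,q+|v|],\qquad |v|\lesssim\rho\le q-|x| .
\]
Windows of $r$ of length at most $q$ occur in $w$, so $h(v)\gtrsim q+|v|-\rho$.
By Observation~\ref{obs:weight},
\begin{equation}\label{eq:weights}
\omega(x)\ge\tfrac12(\rho-|x|),\qquad \omega(v)\gtrsim\tfrac12(q-|v|-\rho).
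\end{equation}

\emph{Case 1: $x$ and $v$ are small.}
Then $r$ is a one-gap or two-gap class.

\emph{Case 2: $x$ is large and $v$ is small.}
The overlap shows that $x^\infty$ has one gap per period, and one of these gaps occupies $[\rho,\rho+|x|]$.
If $\rho\lesssim|x|$, then $[0,\rho]$ lies in the previous one, so $r$ is a one-gap or two-gap class.

Otherwise $x$ is heavy.
Then $r=TP$, where $T$ is a prefix of $xxx\cdots$ ending just before a gap and $P$ continues this gap periodically.
There are $\Oh(1)$ choices of $T$.
As $r$ has no border, the gap containing $P$ ends fewer than $|v|$ letters after $r$.
If two classes with the same $T$ had the same frame, the longer would be the shorter followed by a prefix of $T$, and it would have a border.
So we obtain $\Oh(1)$ pencils.

\emph{Case 3: $x$ is small and $v$ is large.}
Now $v^\infty$ has one gap per period, and one of them occupies $[\rho-|v|,\rho]$.
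If $q-\rho\lesssim|v|$, then $r$ is a one-gap or two-gap class.

Otherwise $v$ is heavy, and $x$ is the base of its gap.
Then $r=PT$, where $P$ is a prefix of $xxx\cdots$ and $T$ is a window of $v$ that starts just after a gap and is followed in $v^\infty$ by $x^\infty[1,m-p]$.
Two such strings $T$ differ in length by a large amount, since otherwise the class ending with the longer one would have a border.
So there are $\Oh(1)$ choices of $T$, and each gives a pencil.

\emph{Case 4: $x$ and $v$ are large, $\rho\lesssim|x|$, and $q\lesssim\rho+|v|$.}
Then $|x|\lesssim|v|\lesssim\rho\lesssim|x|$, so all three are $\approx q/2$.
The overlap covers almost all of $r$ and has the periods $|x|$ and $|v|$, which differ because $x\neq v$.
Its prefix and its suffix of length $\approx q/2$ therefore have the small period $\big||x|-|v|\big|$.
Again $r$ is a one-gap or two-gap class.

\emph{Case 5: $x$ and $v$ are large, and one of the bounds \eqref{eq:weights} is large.}
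Call the corresponding heavy word $y$ and the other word $y'$.
We may assume that $y$ is the same for all members.
We show that the family is not big.

The overlap gives a window of $y$ of length $\approx|y|$ with two occurrences at distance $|y'|$.
It then also has two occurrences at a distance $c\le|y|/2$ with $c\equiv\pm|y'|\pmod{|y|}$.
Suppose that $c$ is large.
Then $y$ has a window of length $\approx|y|+c$ with period $c$, and this is its shortest period by the periodicity lemma.
In the present case $h(y)\ge|y|$, so the corresponding Lyndon word of length $c$ has weight $\gtrsim|y|/2-c$.
Thus $c\approx0$, or $c\approx|y|/2$, or $c$ is the length of a heavy word.
Consequently, $|y'|$ takes $o(N)$ values.

Fix $|y'|$.
Distinct maximal factors of $y^\infty$ with period $|y'|$ overlap by less than $|y'|$, so only $\Oh(1)$ of them per period have length $\gtrsim|y|+|y'|$.
The choice of this factor determines the infinite string that follows $x^\infty$ up to the overlap and $v^\infty$ afterwards.
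The class $r$ is a factor of this string that starts with an aligned copy of $x$, which leaves $\Oh(1)$ starting positions.
It is followed by $r[1,m-p]$, so two classes with the same start have ends a large distance apart, as in Case~3.
Hence each value of $|y'|$ gives $\Oh(1)$ classes.

In every case $x$ or $v$ is heavy, or $r^\infty$ has a gap, whose base is then heavy.
\end{proof}

\section{Elimination of Irregular Classes}\label{sec:elim}
Call a class alive at level $m$ \emph{old} if its length is at most $m-10f$.
Let $\nu_m$ be $\dim Z_m$ minus the number of old classes.
Then
\begin{equation}\label{eq:nu}
\sum_m\nu_m\le D+10fK=o(N^2).
\end{equation}
The quantities $h$, $s$, $\delta_m$, and $\nu_m$ do not change when all strings are reversed, so left and right are symmetric in the next two lemmas.

\subsection{Gaps with Distinct Frames}
\begin{lemma}\label{lem:frames}
Consider a big family of classes $r$, each with a marked gap $G$, such that $|r|-|G|$ is large and the frames of the marked gaps are distinct.
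On a big subfamily, $G$ is linked to a gap $J'$ on the left and a gap $J$ on the right by the same link, so it is a block $B$.
Moreover, $\max(|J|,|J'|)\lesssim|G|$ and $s(y_B)\gtrsim\max(|J|,|J'|)$.
\end{lemma}
\begin{proof}
Every class contains $\Oh(1)$ of the frames, and $K=\Oh(N)$.
We may thus assume that no member contains the frame of another, and that each frame is a window of $\Oh(1)$ classes.

For each member and each $m$ with $|G|+2f<m<|r|$, select a window of length $m$ containing the frame.
By Fact~\ref{fct:rank} applied to the walks $\walk r_m$, at most $\nu_m$ of the windows selected at level $m$ lie on no old class.
By \eqref{eq:nu}, for all but $o(N)$ members, all but $o(N)$ of the selected windows lie on old classes.

First select the windows centred at $G$.
Each of the $\Oh(1)$ classes containing the frame has a length that exceeds $|G|$ by a large amount or is $\approx|G|$.
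Only the latter can be alive on some large initial range of levels.
So one of them contains a window that extends a large distance on both sides of $G$.
This class is a single $y_B$, which gives $J'$, $J$, and the equality of the links.

Next select the windows that start $f$ letters before $G$, and consider those that end inside $J$.
By Observation~\ref{obs:per}, the only old class that can contain such a window is $y_B$.
Hence $|J|\lesssim|G|$ and $h(y_B)\gtrsim|G|+|J|$.
The singles $y_B$ are distinct, so $e(y_B)$ is small for all but $o(N)$ members.
It follows that $s(y_B)\gtrsim|J|$.
The argument for $J'$ is symmetric.
\end{proof}

\subsection{Pencils and Two-Gap Classes}
\begin{lemma}\label{lem:elim}
If a big family of useful classes is a pencil or consists of two-gap classes, then it has a big subfamily of normal classes.
\end{lemma}
\begin{proof}
Suppose not.
We mark in each member a gap $G$, with linked neighbours $J'$ and $J$, so that one of the following holds.
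\begin{itemize}
\item[(A)] The members are two-gap classes, and the frames of both gaps take $o(N)$ values.
\item[(B)] The gaps $G$ are distinct blocks $B$, the difference $|G|-\max(|J|,|J'|)$ is large, and $s(y_B)\gtrsim\max(|J|,|J'|)$.
\end{itemize}
In a pencil, $|T|$ is large because the members are not singles.
Mark the gap of $P$ and apply Lemma~\ref{lem:frames}.
Up to small errors, $|J|$ and $|J'|$ are determined by $T$.
The members have distinct lengths, so only $o(N)$ of them have $|G|\approx\max(|J|,|J'|)$.
This gives (B).

In a two-gap class, let $J=J'$ be a gap that is not longer than the other gap $G$.
The frames of $J$ take $o(N)$ values.
Otherwise Lemma~\ref{lem:frames}, applied to $J$ with one class per frame, would give a big subfamily of doubles.
If the frames of $G$ also take $o(N)$ values, we have (A).
If not, keep one class per frame of $G$.
By Lemma~\ref{lem:frames} the two links are equal, so $|G|-|J|$ is large and we have (B).

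\emph{A square with a long overhang.}
In case (B), let $\gamma$ be the size of $B$.
We may assume that $e(y_B)$ is small, so almost all squares of $y_B$ have length $2\gamma$.
Such a square is determined by the number $\lambda\in[0,\gamma)$ of its letters after a copy of $G$, and it has $\approx\gamma-\lambda$ letters before this copy.
We claim that, after a possible reversal, $|J'|\lesssim|J|$ and $w$ contains such a square with both $\lambda-|J'|$ and $\gamma-\lambda$ large.

There are $\gtrsim\max(|J|,|J'|)$ values of $\lambda$.
If $|J|-|J'|$ is large, the claim is immediate, and the case of large $|J'|-|J|$ is its mirror image.
If $|J|\approx|J'|$, the interval $[\gamma-|J|,|J|]$ is shorter than $|J|$ by a large amount.
So a large number of the values lie above $|J|$ or below $\gamma-|J|$, and these two cases are mirror images.

\emph{The functionals.}
Let $\xi$ be large but less than one hundredth of each large quantity above.
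We may assume that $|G|\in[g,g+\xi]$ and $|J'|\in[j,j+\xi]$ for common values $g$ and $j$.
Fix a level $m\in[g+j+10\xi,\,g+j+11\xi]$.
As the members are useful, all their windows of length $m$ occur in $w$.

Let $W_r$ be the window of length $m$ that starts with the letter before $J'$.
It ends inside $J$.
By Observation~\ref{obs:per}, an old class containing $W_r$ has length equal to the distance from the start of $J'$ to the start of $G$ or of $J$.
The first option contradicts $|J'|\ne|G|$ in case (B), and the primitivity of $r$ in case (A).
So at most one old class $y_r$ contains $W_r$, and it is a two-gap class with gaps $J'$ and $G$.
In case (A) we have $y_r=r$.

If $y_r$ exists, let $W'_r$ be its window of length $m$ that starts with the letter before $G$.
By the same argument, no other old class contains $W'_r$.
Put $\varphi_r=W_r-W_r'$, or $\varphi_r=W_r$ if $y_r$ does not exist.
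This functional vanishes on all old classes.

\emph{The paths.}
We define a path $z_r$ at level $m$.
It starts at the window of $r$ that ends $g-\xi$ letters after the start of $G$, and slides to the right.
The starting vertex is determined by the frame of $J'$ in a two-gap class, and by $|P|\bmod|z|$ in a pencil.
So it takes $o(N)$ values.

In case (A), stop when the window starts $\lfloor j/2\rfloor$ letters before $G$.
This vertex is determined by the frame of $G$.
In case (B), slide until the window starts $20\xi$ letters before $G$.
It now ends inside $J$, so it is also a factor of the square found above.
Continue along that square until the window starts $g-\xi$ letters before the end of $G$.
This vertex is determined by the link of $B$, which is visible in the starting vertex.
In both cases the last vertex takes $o(N)$ values.

Each of the strings $W_{r'}$ and $W'_{r'}$ is one letter followed by two complete linked gaps of lengths at least $\min(g,j)$ and the beginning of a third.
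The only edge of $z_r$ of this form is $W_r$.
If $W_r=W_{r'}$, then $r=r'$.
The equality $W_r=W'_{r'}$ is excluded by the lengths of the gaps in case (B).
In case (A) it would give $r=y_r=y_{r'}=r'$, whereas $W_r\ne W_r'$.
Hence $\varphi_{r'}(z_r)$ is $1$ if $r=r'$ and $0$ otherwise.

There are $\Omega(N)$ paths with $o(N)$ endpoints.
Their combinations that are cycles therefore form a space of dimension $\Omega(N)$, and no non-zero element of it is spanned by old classes.
So $\nu_m=\Omega(N)$ for $\Omega(N)$ levels $m$, contradicting \eqref{eq:nu}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}
Suppose first that $D=o(N)$, and let $r$ be the longest class.
One of the $D+1$ levels just below $|r|$ has $\delta_m=0$.
If $\rho(r)<m$, apply Lemma~\ref{lem:left} with $\pi=\rho(r)+1$.
Either way $r$ is tied, so there is a heavy word by Lemma~\ref{lem:shape}.
This is impossible, as all weights are at most $D$.
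Thus $N=\Theta(D)$.

Now let $\F$ be a big family of useful classes with no big normal subfamily.
By Lemma~\ref{lem:basic}, all but $\Oh(1)$ members have large length.
By Lemma~\ref{lem:elim}, no big subfamily is a pencil or consists of two-gap classes.
In view of Lemma~\ref{lem:shape}, it suffices to find a big tied subfamily.

Fix a sufficiently small $\eta>0$ and put $\xi=\lceil\eta N\rceil$.
In each interval $[i\xi,(i+1)\xi)$ of levels choose a level with $\delta_m\le1/\eta$.
For a member $r$ with $\rho(r)<|r|-10\xi$, take a chosen level $m\in[|r|-2\xi,|r|)$.
Let $\pi_1$ be the first multiple of $\xi$ above $\rho(r)$, and let $\pi_2=\pi_1+4\xi$.
Say that $r$ \emph{fails} if it lies in the exceptional case of Lemma~\ref{lem:left} for both $\pi_1$ and $\pi_2$.

The failing members form $\Oh(1)$ groups according to $m$, $\pi_1$, and the two strings $E(r)$.
Within a group, all members have the same prefix of length $\pi_2$ and the same suffix of length $m-\pi_1$.
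These overlap in $k\ge2\xi$ letters, and $k$ determines the member.

Suppose that a group is big.
Among the larger half of its values of $k$, two differ by some $d=\Oh(1)$.
The shorter of the two overlaps is a border of the longer, so the longer has period $d$.
The members in the smaller half then differ only in the length of one gap with period $d$, whose ends lie in fixed phases.
They form a big pencil, which we excluded.

Hence only $o(N)$ members fail.
Every other member satisfies the definition of a tied class with errors at most $10\xi$.
Letting $\eta$ tend to $0$ slowly enough gives a big tied subfamily.
\qed

\section{Deficiency Analysis}\label{sec:def}
Every class has $\Oh(N)$ squares, and $K=\Oh(N)$.
So any $\Omega(N^2)$ squares involve a big family of useful classes.
By Theorem~\ref{thm:structure} and a diagonal argument, there is a small $f$ such that all but $o(N^2)$ squares belong to normal classes whose small parameters are at most $f$.
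From now on a gap is a maximal factor with period at most $f$ and length at least $10f$, and linked gaps are at distance at most $f$.

We discard three kinds of squares: those of classes shorter than $\sqrt{fN}$, those longer than twice their root, and those with an endpoint within $20f$ letters of an end of a gap of their class.
This removes $o(N^2)$ squares.
The remaining squares of normal classes are \emph{regular}.
A regular square of a single contains one complete gap, and a regular square of a double contains three complete gaps $B\,A\,B$.
In both cases they are flanked by two partial gaps.

\subsection{The Sequence of Gaps}
A gap of $w$ is \emph{balanced} if it has the same link on both sides and both its neighbours have approximately its length.
It is \emph{tame} if it and its two neighbours are balanced and, in addition, one of the following holds:
\begin{itemize}
\item it is the first occurrence of its block $B$;
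\item it ends the first occurrence of a sequence of three blocks $B\,A\,B$ with $A\ne B$.
\end{itemize}

\begin{lemma}\label{lem:tame}
For every fixed $\eps>0$, all but $o(N)$ gaps of $w$ of length at least $\eps N$ are tame.
\end{lemma}
\begin{proof}
Mark the last position of the leftmost occurrence of each regular square.
A regular square ending in a gap $O$ belongs to the single of the preceding gap or to the double of the two preceding gaps.
So a position gets at most two marks.

Suppose that a position gets two.
Shift the square of the single to the left by the length of the double.
The shifted fragment starts at most $f$ letters before the square of the double.
It is not an earlier occurrence, so the period of the double breaks within these $f$ letters.
Hence $O$ has at most $f$ positions with two marks.
As $O$ follows a gap of length $\Omega(\sqrt{fN})$, there are $o(N^2)$ such positions in total.

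There are $n-o(N^2)$ marks, so all but $o(N^2)$ positions are marked.
The same holds for the first positions of rightmost occurrences.
Thus all but $o(N)$ large gaps have only $o(N)$ positions that miss a mark of either kind.

Consider such a gap $O$.
A mark near its end shows that the preceding gap has the same link on both sides and has length $\gtrsim|O|$.
Symmetrically, so does the next gap.
These neighbours are large too, so with $o(N)$ exceptions the same applies to them.
It follows that all but $o(N)$ large gaps are \emph{good}, meaning that all gaps at most four places away are balanced.

Take a good occurrence of a block $B$ such that the next gap is almost entirely marked.
If $B$ has an earlier good occurrence, then all but $o(N)$ squares of $y_B$ have already appeared.
The marks must then come from a double, so our occurrence ends a sequence $B\,A\,B$ with $A\ne B$.
For the same reason, this sequence has no earlier good occurrence.
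Finally, the first good occurrence of a block or of such a sequence is its first occurrence, with $\Oh(1)$ exceptions for each large gap that is not good.
\end{proof}

Fix $\eps>0$.
A block $B=(\tau,\gamma)$ with $\gamma\ge\eps N$ that occurs in $w$ is \emph{clean} if every gap of $w$ that equals the gap of $B$ and has the link $\tau$ on at least one side is tame.
Only $o(N)$ of these blocks are not clean.
They have $\Oh(1)$ bases, because each such base is heavy.

Let $\DD$ be the set of doubles that have a regular square and whose blocks both have size at least $\eps N$.
A \emph{valley} is a clean block that is the smaller block of a double in $\DD$.
A \emph{peak} is a clean block all of whose neighbours in $w$ are smaller.
A peak of size $\gamma$ with a base of length $\ell$ is \emph{steep} if all its neighbours have size at most $\gamma-2\ell$.

\begin{lemma}\label{lem:forest}
Fix a base.
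Let $K_0$, $V$, $P$, and $P'$ be the numbers of doubles in $\DD$, valleys, peaks, and steep peaks with this base.
All but $o(N)$ of these doubles can be assigned injectively to one of their own blocks, which is clean.
Moreover, $K_0\lesssim V+P$ and $K_0\lesssim3V+P'$.
\end{lemma}
\begin{proof}
Form a graph on the blocks of size at least $\eps N$ with this base, joining two blocks if they are ever consecutive in $w$.
Every double in $\DD$ gives an edge.
Assign an edge to the later block of its first occurrence $A\,B$.
If this gap is tame, it is the first occurrence of $B$.
So, apart from $o(N)$ edges, the assignment is injective and goes to clean blocks.

Let $\mathit{up}(B)$ be the number of edges from $B$ to blocks at least as large.
The sum of $\mathit{up}(B)-1$ is the number of edges minus the number of vertices, which is $\lesssim0$.
Hence $\sum_B\max(\mathit{up}(B)-1,0)\lesssim P$.
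Counting the doubles at their smaller blocks gives $K_0\lesssim V+P$.

Now consider an edge whose first occurrence is $A\,B$, with $B$ clean.
If $w$ continues as $A\,B\,A\,C$ with $C\ne B$, then $B$ never occurs again, as the next occurrence would not be tame.
In this case $A$ is the only neighbour of $B$, and we call $B$ a leaf.
Otherwise $w$ continues as $A\,B\,C$ with $C\neq A$, or as $A\,B\,A\,B$, and the next occurrence of $A$, if any, is not tame.

So the edges from a block $A$ to larger blocks are of the following kinds:
at most one edge assigned to $A$ itself;
non-leaf edges, at most one more than the number of non-tame occurrences of $A$;
at most one leaf larger than $A$ by exactly $\ell$;
and leaves that are steep peaks.
Summing over the smaller blocks of the doubles gives $K_0\lesssim3V+P'$.
\end{proof}

\subsection{The Costs}
Consider the links $\tau$ for which $y_{(\tau,\gamma)}$ is a class for some $\gamma\ge\eps N$, and let $L_\tau$ be the largest such $\gamma$.
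A \emph{slot} is a block $(\tau,\gamma)$ with $10f\le\gamma\le L_\tau$, whether or not it occurs in $w$.
Let $\Delta$ be the number of pairs $(B,m)$ such that $B$ is a valley of size $\gamma$ with a base of length $\ell$, $2\gamma<m<2\gamma+\ell$, and $y_B$ is not alive at level $m$.

\begin{lemma}\label{lem:cost}
$D\ge\sum_y e(y)+\#\mathrm{slots}+|\DD|+\Delta$.
\end{lemma}
\begin{proof}
We give one functional for each slot and one for each pair counted by $\Delta$.

\emph{Slots.}
Let $B=(\tau,\gamma)$ be a slot with base $x$ of length $\ell$, and let $H$ be the right gap of $\tau$.
Order the alphabet so that the letter $\alpha$ preceding $H$ is smaller than the letter that would continue the period of $H$ to the left.
Choose $0\le i<\ell$ so that the cyclic shift of $x$ that ends $i$ letters into $H$ is smallest when read backwards.
This shift has no border.
Read backwards, $\alpha H[1,i]$ is smaller than every window of $x$ of the same length, so it is not a window of $x$.

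Let $U_B$ be the factor of $\tau$ of length $\gamma$ that ends with this occurrence of $\alpha H[1,i]$.
It is a cyclic shift of $y_B$ and a window of the class $y_{(\tau,L_\tau)}$.
We claim that it has no border.
A border of length at most $i$ would be a border of the chosen shift of $x$.
A longer border contained in the periodic prefix of $U_B$ would make $\alpha H[1,i]$ a window of $x$.
A still longer one would give $U_B$ a period at most $2f$, and the periodicity lemma would make all of $U_B$ a window of $x$.
Hence the only class alive at level $\gamma$ that can contain $U_B$ is $y_B$.

Suppose that $U_B$ is a window of $y_{(\tau',L_{\tau'})}$ for another slot $(\tau',\gamma)$.
Then $U_B$ is a factor of $\tau'$, aligned at the end of the left gap.
The right gap of $\tau'$ cannot contain $\alpha H[1,i]$, so it starts no earlier than $H$.
If it started at the same place, the common size $\gamma$ would force the same phase, and $\tau'=\tau$.
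Thus the matrix of the functionals $U_B$ on the walks $\walk{y_{(\tau,L_\tau)}}_\gamma$ is triangular with a non-zero diagonal.

\emph{Valleys.}
Let $(B,m)$ be counted by $\Delta$, with $B=(\tau,\gamma)$.
Choose $r_B\in\DD$ with smaller block $B$, so that $|r_B|\ge2\gamma+\ell>m$.
Let $W_B$ be the window of $r_B$ of length $m$ that starts with the letter before the gap of $B$.
We claim that no class $y$ alive at level $m$ contains $W_B$.

Otherwise, since all windows of $y$ of length $m$ occur in $w$ and $B$ is clean, this gap has in $y^\infty$ the link $\tau$ and a neighbour of length $\gtrsim\gamma$ on both sides.
As $|y|\le m\approx2\gamma$ and $y\ne y_B$, the class $y$ consists of $B$ and one more block $(\tau,\gamma')$.
Here $\gamma'<\gamma+\ell$ and $\gamma'\neq\gamma$, so $\gamma'\le\gamma-\ell$.
Number the letters of $W_B$ from $0$.
In $y^\infty$ the period of the second gap breaks at position $\gamma+\gamma'+\mathit{ov}+1\le2\gamma-1$.
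In $W_B$ it does not, a contradiction.

If $W_B$ is a window of $r_{B'}$, then $B$ is a block of $r_{B'}$, so $B=B'$ or $B$ is larger than $B'$.
Also, $W_B$ contains a complete gap of length $\approx m/2$, so it is not a window of any single of length at least $m$.
Hence all the functionals chosen at level $m$ form a triangular system with their walks.

Apply Fact~\ref{fct:rank} at each level $m$, with $\PP$ consisting of the alive classes other than the singles of slots of size $m$.
Over all levels, each class $y$ is counted at least $s(y)+e(y)$ times, and each double once more.
Summing and using $\sum_m\dim Z_m=n$ proves the lemma.
\end{proof}

In particular, there are at most $D$ slots, so a base of length $\ell$ has $\Oh(\ell)$ of the links considered.

\begin{lemma}\label{lem:peak}
All but $o(N)$ peaks $B$ satisfy $e(y_B)\ge1$, and all but $o(N)$ steep peaks satisfy $e(y_B)\ge2$.
\end{lemma}
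\begin{proof}
Let $B=(\tau,\gamma)$, with a base of length $\ell$.
We may assume that the link $\tau$ occurs in $w$ between two blocks of size at least $\gamma$.
This fails only if $\gamma$ is within a small distance of the largest clean size for $\tau$, which excludes $o(N)/\ell+1$ peaks per link and $o(N)$ in total.

Let $\mu_-$ and $\mu_+$ be the largest sizes of a left and of a right neighbour of $B$, and put $m=\gamma+\mathit{ov}+1+\min(\mu_-,\mu_+)$.
Call a window of $y_B$ \emph{full} if it contains a gap together with its two adjacent letters.
A window that is not full lies within two consecutive gaps, so it occurs in $w$ by our assumption.
A full window of length $m$ has at most $\min(\mu_-,\mu_+)-1$ further letters in total.
All neighbours of $B$ have size $\approx\gamma$, so this window appears at an occurrence of $B$ with the largest neighbour on the side where the window is longer.
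Thus $h(y_B)\ge m$.

A full square of $y_B$ in $w$ lies within an occurrence of $B$ and its two neighbours, because the neighbours are smaller and break the period $\gamma$.
There are at most $\mu_-+\mu_++\mathit{ov}-\gamma+1$ such squares.
The other squares lie within two consecutive gaps of $y_B^\infty$, of total length $2\gamma+\mathit{ov}$, so there are at most $\max(\mathit{ov}+1,0)\le\ell-1$ of them.
Therefore
\[
e(y_B)\ge\gamma-\max(\mu_-,\mu_+)-(\ell-1).
\]
This is at least $1$ for a peak and at least $\ell+1$ for a steep peak.
\end{proof}

\subsection{Proof of the Upper Bound}
Fix a base $x$ of length $\ell$, and let $L$ be the largest of its values $L_\tau$.
Let $K_\tau$ be the number of doubles that Lemma~\ref{lem:forest} assigns to blocks with link $\tau$.
We collect the terms of Lemma~\ref{lem:cost} that belong to $x$.
\begin{itemize}
\item We have $h(x)\gtrsim L$, so $e(x)\gtrsim L/2$.
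\item The number of slots is $\gtrsim\sum_\tau L_\tau/\ell$.
\item The doubles contribute $K_0\approx\sum_\tau K_\tau$.
\item Each valley $B$ contributes at least $\ell-1$. Indeed, each level $2\gamma<m<2\gamma+\ell$ adds a unit to $\Delta$, or $y_B$ is alive there and the level adds a unit to $e(y_B)$ by Lemma~\ref{lem:basic}.
\item The peaks contribute $\gtrsim P+P'$ by Lemma~\ref{lem:peak}.
\end{itemize}
By Lemma~\ref{lem:forest}, the last two items give at least $V+P\gtrsim K_0$ if $\ell=2$.
If $\ell\ge3$, they give at least $2V+P+P'\ge(V+P)+\frac13(3V+P')\gtrsim\frac43K_0$.
Put $c=1$ for $\ell=1$, $c=2$ for $\ell=2$, and $c=\frac73$ for $\ell\ge3$.
Define $\theta_\tau\in[0,1]$ by $\ell K_\tau=(1-\theta_\tau)L_\tau$, and set
\[
C_\tau=\frac{L_\tau}{\ell}\big(1+c(1-\theta_\tau)\big),\qquad D_x=\frac L2+\sum_\tau C_\tau .
\]
There are $\Oh(1)$ bases, so $\sum_xD_x\lesssim D$.

Next we count the squares.
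Normal classes with a block smaller than $\eps N$ have $\Oh(\eps N^2)$ squares.
Every other regular square belongs to the single of a slot or to a double in $\DD$.
A single of size $\gamma$ has at most $\gamma$ regular squares.
A double assigned to a block of size $\gamma$ has at most $2\gamma+f$, and these blocks are distinct slots.
The total is largest when the doubles occupy the largest slots.
Up to an overall error of $o(N^2)$, the link $\tau$ thus accounts for at most
\[
S_\tau=\frac{L_\tau^2}{\ell}\Big(\frac32-\theta_\tau^2\Big)
\]
squares.
It remains to show that $\sum_\tau S_\tau\le\frac6{19}D_x^2$ for each base.

The inequality $\frac32-\theta^2\le\kappa(1+c(1-\theta))$ holds for all $\theta$ whenever $\kappa^2c^2\le4\kappa(1+c)-6$.
This is the case for $(c,\kappa)=(1,\frac{18}{19})$, $(2,\frac{16}{25})$, and $(\frac73,\frac{12}{19})$.
Hence $S_\tau\le\kappa LC_\tau$ for these pairs.
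For $\ell\ge3$ we obtain
\[
\sum_\tau S_\tau\le\tfrac{12}{19}L\sum_\tau C_\tau\le\tfrac6{19}D_x^2 .
\]

For $\ell\le2$, take a link $\tau_1$ with $L_{\tau_1}=L$.
Write $\theta=\theta_{\tau_1}$, $D_1=L/2+C_{\tau_1}$, and $D_2=D_x-D_1$.
If $\ell=2$, then $D_1=(2-\theta)L\ge L$ and $\frac3{10}D_1^2-S_{\tau_1}=\frac45(\theta-\frac34)^2L^2\ge0$.
So
\[
\sum_\tau S_\tau\le\tfrac3{10}D_1^2+\tfrac{16}{25}D_1D_2\le\tfrac6{19}(D_1+D_2)^2,
\]
where the last step holds because the difference is a quadratic form with negative discriminant.
If $\ell=1$, then $D_1=(\frac52-\theta)L\ge\frac32L$ and $D_1^2-\frac{19}6S_{\tau_1}=\frac{25}6(\theta-\frac35)^2L^2\ge0$.
So
\[
\sum_\tau S_\tau\le\tfrac6{19}D_1^2+\tfrac{12}{19}D_1D_2\le\tfrac6{19}(D_1+D_2)^2 .
\]

Summing over the bases and using $N=\Theta(D)$, we get $n-D\le\big(\frac6{19}+\Oh(\eps)+o(1)\big)D^2$.
Since $\eps$ is arbitrary, $D\ge(\sqrt{19/6}-o(1))\sqrt n$.
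\qed

\section{Constructing Square-Rich Strings}\label{sec:constr}
The analysis suggests using doubles only for the largest sizes.
For $L\ge2$ and $A\subseteq\{1,\dots,L-1\}$, define
\[
w_{L,A}=\b\a\b\,Q_1Q_2\cdots Q_{L-1}\,\a^{L-1},\qquad
Q_i=\begin{cases}\a^{i+1}\b\,\a^i\b\,\a^{i+1}\b&\text{if }i\in A,\\ \a^{i+1}\b&\text{otherwise.}\end{cases}
\]
Up to their ends, these are the strings of~\cite{FS} when $A$ contains every index, and the strings of~\cite{JMS,LPR} when $A$ is empty.

\begin{lemma}\label{lem:constr}
The string $w_{L,A}$ has deficiency at most $\lceil3L/2\rceil+|A|+1$.
\end{lemma}
\begin{proof}
Its length is $3+\sum_{i=1}^{L-1}(i+2)+\sum_{i\in A}(2i+3)+(L-1)$.
It contains the following squares.
\begin{itemize}
\item There are $\lfloor L/2\rfloor$ unary squares.
\item For $1\le i<L$, the factor $\a^{i-1}\b\a^i\b\a^i$ gives $i$ squares of period $i+1$.
\item The factor $\a^{L-1}\b\a^L\b\a^{L-1}$ gives $L-1$ squares of period $L+1$.
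\item For $i\in A$, the factor $\a^i\b\a^i\b\a^i$ gives one more square of period $i+1$, and the factor $\a^{i-1}\b(\a^i\b\a^{i+1}\b)^2\a^i$ gives $2i+1$ squares of period $2i+3$.
\end{itemize}
Squares with different roots are distinct, and those listed for one root are distinct cyclic shifts.
Subtracting their number from the length leaves $2L+1+|A|-\lfloor L/2\rfloor$.
\end{proof}

Given a sufficiently large $n$, let $L=\lfloor\sqrt{50n/57}\rfloor$.
Insert $L-1,L-2,\dots$ into $A$ as long as the length stays at most $n$.
The length equals $L^2/2+\sum_{i\in A}2i+\Oh(L)$, so this stops at $|A|=\frac25L+\Oh(1)$.
Inserting at most one smaller index brings the length within $4$ of $n$, and we pad the string with arbitrary letters.
By Lemma~\ref{lem:constr}, the deficiency is at most $\frac{19}{10}L+\Oh(1)=\sqrt{19n/6}+\Oh(1)$.
This completes the proof of Theorem~\ref{thm:main}.

\begin{corollary}
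Inequality \eqref{eq:conj} holds for all sufficiently large $n$.
Moreover, the maximum number of distinct squares in a binary string of length $n$ is $\SQ(n)-o(\sqrt n)$.
\end{corollary}

\appendix
\section*{Appendix}
\subsection*{Examples of Links}
The link $\cdots\a\a\,\b\,\a\a\cdots$ has base $\a$ and $\mathit{ov}=-1$.
Its singles are $\a^i\b$, and its doubles are $\a^i\b\a^j\b$ with $i>j\approx i$.
The link $\cdots\a\b\a\b\a\,\a\b\a\b\cdots$ has base $\a\b$ and $\mathit{ov}=0$.
Its singles are the Lyndon shifts of $(\a\b)^i\a$, so only odd sizes occur.

\subsection*{Example of the Construction}
For $L=3$ and $A=\{2\}$ we get
$w_{L,A}=\mathtt{b\,ab\,aab\,aaab\,aab\,aaab\,aa}$, of length $19$.
The proof of Lemma~\ref{lem:constr} lists $1$, $1$, $3$, $2$, and $5$ squares with roots $\a$, $\a\b$, $\mathtt{aab}$, $\mathtt{aaab}$, and $\mathtt{aaabaab}$, respectively.
This gives deficiency at most $7$.

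\end{document}
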